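\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exacont}{Example~\ref{ex:factor} (continued)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\logdisc}{\nabla_{\log}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\re}{Re}

\title{Logarithmic discriminants from Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

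\begin{document}
\maketitle

\begin{abstract}
\noindent The logarithmic discriminant of a hyperplane arrangement records
the exponents for which the log-likelihood function has a degenerate critical
point. For generic arrangements, Kayser, Kretschmer and Telen established its
irreducibility, a degree formula and a positivity property. We give a short,
self-contained proof of their theorem by realizing the discriminant as the
branch locus of a finite bilinear map $\PP^d\times\PP^{n-d}\to\PP^n$.
\end{abstract}

\section{Introduction}

Let $\ell_0,\dots,\ell_n$ be affine-linear functions on $\CC^d$, where
$n\ge d\ge1$, and collect them in a vector $\ell(x)=Ax+b$. They define a
hyperplane arrangement $\cA$ with complement $X\subset\CC^d$. For
$u\in\CC^{n+1}$, the function $\cL_u=\sum_i u_i\log\ell_i$ has a critical
point at $x\in X$ when
\begin{equation}\label{eq:crit}
  A^\T\diag\bigl(1/\ell_i(x)\bigr)\,u\,=\,0 .
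\end{equation}
This critical point is \emph{degenerate} if the Hessian matrix
\begin{equation}\label{eq:hess}
  \Hess_u(x)\,=\,-A^\T\diag\bigl(u_i/\ell_i(x)^2\bigr)\,A
\end{equation}
is singular, that is, if $x$ is not a reduced isolated solution of
\eqref{eq:crit}. The \emph{logarithmic discriminant} $\logdisc\subset\PP^n$,
introduced by Kayser, Kretschmer and Telen \cite{KKT}, is the Zariski closure
of the set of all $u$ that admit a degenerate critical point. The equations
\eqref{eq:crit} are the likelihood equations of linear models in statistics
\cite{HS}, and they include the scattering equations of particle physics
\cite{ST}. The following special case is the model for our argument.

\begin{exa}\label{ex:factor}
View $x\in\CC^d$ as the polynomial $p(z)=z^d+x_1z^{d-1}+\dots+x_d$, and put
$\ell_i(x)=p(t_i)$ for distinct numbers $t_0,\dots,t_n$. These are the
classical arrangements osculating a rational normal curve, see \cite{DK}. By
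Lagrange interpolation, \eqref{eq:crit} says that $p$ divides
\[
  g_u(z)\,=\,\sum_{i=0}^n u_i\prod_{j\ne i}(z-t_j).
\]
Critical points therefore lie in the fibers of the multiplication map
$\PP^d\times\PP^{n-d}\to\PP^n$, $(p,q)\mapsto pq$. The Jacobian determinant
of this map is the resultant of $p$ and $q$, an irreducible form of bidegree
$(n-d,d)$. Hence $\logdisc$ is defined by $\Disc_z(g_u)$.
\end{exa}

As in \cite{KKT}, the arrangement is called \emph{doubly uniform} if no
maximal minor of $A$ or of $[\,b\mid A\,]$ vanishes. This holds for general
coefficients. We reprove the main theorem of \cite{KKT} under this explicit
condition.

\begin{thm}[\ref{rem:empty}, \ref{prop:positive}, \ref{thm:irreducible},
\ref{prop:degree}]\label{thm:main}
Let $\cA$ be doubly uniform. For $n=d$ we have $\logdisc=\emptyset$. For
$n\ge d+1$, the variety $\logdisc$ is irreducible, and it is the zero set of a
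homogeneous polynomial of degree $2d\binom{n-1}{d}$. If moreover $A$ and $b$
are real, then a scalar multiple of this polynomial is positive on the open
orthant $\RR^{n+1}_+$.
\end{thm}

Some genericity is needed even for $n=d$, since $\ell=(x_1,x_1-1,x_2)$ gives
$\logdisc=\{u_2=0\}$. Also, the polynomial in the theorem can be a proper
power.

\begin{exacont}
The maximal minors of $A$ and $[\,b\mid A\,]$ are Vandermonde determinants,
so Theorem~\ref{thm:main} applies. As $\Disc_z(g_u)$ has degree $2(n-1)$, the
polynomial in the theorem is its $\binom{n-2}{d-1}$-th power.
\end{exacont}

The proof in \cite{KKT} passes through a second discriminant, pulled back
from the Hurwitz form of a reciprocal linear space. Its degree is found from
the Gr\"obner basis of \cite{PS} and the initial terms of Hurwitz forms
\cite{Stu}. An analysis of boundary divisors then shows that the two
discriminants have the same support. Positivity is deduced from Varchenko's
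theorem \cite{Var}, the degree of the reciprocal linear space and a B\'ezout
inequality. More recently, Goertz, Sturmfels and Telen \cite{GST} studied
logarithmic discriminants in which the coefficients are unknowns as well,
using configuration hypersurfaces and toric Hurwitz forms.

None of these tools is needed here. We show that the picture in
Example~\ref{ex:factor} persists for every doubly uniform arrangement, with
the coordinatewise product of two orthogonal linear spaces in place of the
product of polynomials. The Jacobian determinant still has bidegree $(n-d,d)$.
It is irreducible by a count of the linear factors of its restrictions to the
vertices of the arrangement. The degree is then one intersection number on
$\PP^d\times\PP^{n-d}$.

Several ingredients come from earlier work. Parametrizing the likelihood
correspondence of a linear space by that space and its orthogonal complement
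goes back at least to Huh and Sturmfels \cite[Section~1]{HS}. The same pair of
spaces is central to \cite{ADH,DS}, and a related Hadamard product appears in
\cite{MT}. Treating a discriminant as the branch cycle of a finite linear
projection follows \cite{SSV}. Our positivity argument starts by pairing
\eqref{eq:crit} with the imaginary part of $x$, which is a standard way to see
that critical points are real for positive $u$.

The paper has the following structure. Section~\ref{sec:hadamard} constructs
the bilinear map. Section~\ref{sec:positivity} treats positivity, and
Section~\ref{sec:irreducibility} treats irreducibility.
Section~\ref{sec:degree} computes the degree and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:other} is not needed for that proof.
It recovers the wider irreducibility criterion of \cite{KKT}, and it shows
that no proper power occurs for general coefficients.

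\medskip
\textbf{Notation.} We set $e=n-d$ and $E=\{0,\dots,n+1\}$, so that
$|E|=d+e+2$. The index $n+1$ stands for the hyperplane at infinity. The
Hadamard product on $\CC^E$ is $v\star w=(v_iw_i)_{i\in E}$, and orthogonal
complements refer to the bilinear form $\sum_i v_iw_i$. We identify the
hyperplane $H=\{u\in\CC^E:\sum_i u_i=0\}$ with $\CC^{n+1}$ by dropping the
last coordinate. Thus $\PP(H)=\PP^n$. Unless stated otherwise, $\cA$ is doubly
uniform.

\section{The Hadamard map}\label{sec:hadamard}

In this section we express $\logdisc$ in terms of a finite morphism. Let
$V\subset\CC^E$ be the column span of
\[
  M\,=\,\begin{pmatrix} b & A\\ 1 & 0\end{pmatrix},
\]
and let $W=V^\perp$. Double uniformity means that any $d+1$ rows of $M$ are
independent. In particular, $\dim V=d+1$ and $\dim W=e+1$. A vector of $W$
with $e+1$ zero entries is a relation among the remaining $d+1$ rows of $M$,
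so it is zero. Therefore
\begin{equation}\label{eq:uniform}
  \text{any $d+1$ coordinates form a basis of $V^*$, and any $e+1$ form a
  basis of $W^*$.}
\end{equation}
Nonzero vectors $v\in V$ and $w\in W$ thus have at most $d$ and $e$ zero
entries, respectively. Hence $v\star w$ is a nonzero element of $H$, and the
\emph{Hadamard map}
\[
  \mu\colon P=\PP(V)\times\PP(W)\longrightarrow\PP(H)=\PP^n,\qquad
  (v,w)\longmapsto v\star w
\]
is a morphism between smooth projective varieties of dimension $n$. It is
finite, because $\mu^*\cO(1)=\cO(1,1)$ is ample.

The Jacobian determinant $J=\det d\mu$ is a section of
\[
  \omega_P\otimes\mu^*\omega_{\PP^n}^{-1}
  \,=\,\cO(-d-1,-e-1)\otimes\cO(n+1,n+1)\,=\,\cO(e,d).
\]
In other words, $J$ is a polynomial on $V\times W$ of bidegree $(e,d)$. Let
$R\subseteq P$ be its zero scheme. The image of $d\mu$ at $(v,w)$ is the space
$V\star w+v\star W$ modulo $v\star w$, so
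\begin{equation}\label{eq:tangent}
  J(v,w)\ne0\quad\Longleftrightarrow\quad V\star w+v\star W=H .
\end{equation}
The map $x\mapsto(\ell(x),1)$ identifies $X$ with the open set
$\{v_0\cdots v_{n+1}\ne0\}$ of $\PP(V)$. We write
$R^\circ=R\cap(X\times\PP(W))$.

\begin{lemma}\label{lem:branch}
The variety $\logdisc$ is the closure of $\mu(R^\circ)$.
\end{lemma}

\begin{proof}
Dropping the last coordinate identifies $W$ with $\ker A^\T$. By
\eqref{eq:crit}, a point $x\in X$ is critical for $\cL_u$ exactly when
$u=\ell(x)\star w$ for some $w\in\ker A^\T$, that is, when $u=\mu(x,w)$. It
remains to see that $x$ is degenerate exactly when $J(x,w)=0$.

The space $V$ is spanned by $v=(\ell(x),1)$ and the vectors $(A\xi,0)$ with
$\xi\in\CC^d$. So, inside $\CC^{n+1}$, the sum in \eqref{eq:tangent} equals
\[
  (\operatorname{im}A)\star w\;+\;\ell(x)\star\ker A^\T .
\]
The second summand is the kernel of the surjection
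$A^\T\diag(1/\ell_i(x))\colon\CC^{n+1}\to\CC^d$. By \eqref{eq:hess}, this
surjection maps the first summand onto the image of $\Hess_u(x)$. Hence the
sum is $\CC^{n+1}$ if and only if $\Hess_u(x)$ is invertible.
\end{proof}

\begin{rem}\label{rem:empty}
If $n=d$, then $\PP(W)$ is a point and $\mu$ is an everywhere defined linear
map $\PP^d\to\PP^d$. It is thus an isomorphism, so $R$ and $\logdisc$ are
empty.
\end{rem}

\section{Positivity for real arrangements}\label{sec:positivity}

The result of this section requires no genericity. In particular, the
hypothesis on flats at infinity in \cite[Section~4]{KKT} is not needed for it.

\begin{prop}\label{prop:positive}
If $A$ and $b$ are real and $A$ has rank $d$, then $\logdisc$ contains no
point of $\RR^{n+1}_+$.
\end{prop}

\begin{proof}
Let $x$ be a degenerate critical point of $\cL_u$ for some $u\in\CC^{n+1}$,
and let $\xi\ne0$ lie in the kernel of $\Hess_u(x)$. The numbers
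$\theta_i=\overline{\ell_i(x)}/\ell_i(x)$ lie on the unit circle $S^1$.
Multiply \eqref{eq:crit} on the left by $(x-\bar x)^\T$, and multiply
$\Hess_u(x)\,\xi=0$ on the left by $\bar\xi^{\,\T}$. This gives
\[
  \sum_{i=0}^n u_i(1-\theta_i)=0,\qquad
  \sum_{i=0}^n u_i\theta_i\,\frac{|(A\xi)_i|^2}{|\ell_i(x)|^2}=0 .
\]
Since $A\xi\ne0$, it follows that
\begin{equation}\label{eq:theta}
  \sum_{i=0}^n u_i(1-\theta_i)=0\qquad\text{and}\qquad
  \min_i\,\re(u_i\theta_i)\le0 .
\end{equation}
Let $C$ be the set of all $u\in\CC^{n+1}$ for which \eqref{eq:theta} has a
solution $\theta\in(S^1)^{n+1}$. It is closed in the Euclidean topology,
because $(S^1)^{n+1}$ is compact. The vectors $u$ admitting a degenerate
critical point form a constructible set contained in $C$, and the Zariski and
Euclidean closures of a constructible set agree. So $C$ contains the cone over
$\logdisc$. But $C$ contains no positive vector $u$: the real part of the
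equation in \eqref{eq:theta} would force $\theta_i=1$ for all $i$,
contradicting the inequality.
\end{proof}

\section{Irreducibility of the Jacobian}\label{sec:irreducibility}

From now on $n\ge d+1$, so $d,e\ge1$. By \eqref{eq:uniform}, every $d$-subset
$I\subset E$ is the set of zero entries of a vector $v^I\in V$, unique up to
scaling. Likewise, every $e$-subset $K\subset E$ is the set of zero entries of
a vector $w^K\in W$. For $i\in E$ we put
\[
  Z_i\,=\,\{(v,w)\in P: v_i=w_i=0\}\,\cong\,\PP^{d-1}\times\PP^{e-1}.
\]
Apart from its bidegree, we use only two facts about $J$.

\begin{lemma}\label{lem:twofacts}
\textup{(i)} The form $J$ vanishes on every $Z_i$.
\textup{(ii)} If $I\cap K=\emptyset$, then $J(v^I,w^K)\ne0$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:tangent}. On $Z_i$, the space $V\star w+v\star W$ lies in
$\{u_i=0\}$, so it is not $H$. This proves (i).

For (ii), let $v=v^I$ and $w=w^K$, and suppose $v'\star w+v\star w'=0$ with
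$(v',w')\in V\times W$. For $i\in I$ we have $v_i=0$ and $w_i\ne0$, so
$v'_i=0$. Thus $v'\in\CC v$, and in the same way $w'\in\CC w$. The kernel of
$(v',w')\mapsto v'\star w+v\star w'$ is therefore spanned by $(v,-w)$, and the
image has dimension $n+1=\dim H$.
\end{proof}

\begin{thm}\label{thm:irreducible}
The polynomial $J$ is irreducible.
\end{thm}

\begin{proof}
Suppose $J=FG$. The factors are bihomogeneous, say of bidegrees $(r,s)$ and
$(e-r,d-s)$. Let $S$ be the set of all $i\in E$ such that $F$ vanishes on
$Z_i$. As $Z_i$ is irreducible, Lemma~\ref{lem:twofacts}(i) shows that $G$
vanishes on $Z_i$ for $i\notin S$.

Fix a $d$-subset $I\subset E$. Some $e$-subset is disjoint from $I$, so
$F(v^I,\cdot)$ and $G(v^I,\cdot)$ are nonzero forms on $W$ by
Lemma~\ref{lem:twofacts}(ii). If $i\in I$ and $w_i=0$, then $(v^I,w)\in Z_i$.
Hence the coordinate $w_i$ divides $F(v^I,\cdot)$ for $i\in I\cap S$, and it
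divides $G(v^I,\cdot)$ for $i\in I\setminus S$. No two coordinates are
proportional on $W$, by \eqref{eq:uniform} and $e\ge1$. So $|I\cap S|\le s$
and $|I\setminus S|\le d-s$. Since $|I|=d$, both are equalities. The same
argument applies with $V$ and $W$ exchanged, and we obtain
\[
  |I\cap S|=s\ \text{ for all $d$-subsets $I$},\qquad
  |K\cap S|=r\ \text{ for all $e$-subsets $K$}.
\]
If there were $i\in S$ and $j\in E\setminus S$, we could choose $I$ containing
$i$ but not $j$, and replacing $i$ by $j$ would change $|I\cap S|$. Thus
either $S=\emptyset$ and $F$ is constant, or $S=E$ and $G$ is constant.
\end{proof}

\section{The degree from the projection formula}\label{sec:degree}

By Theorem~\ref{thm:irreducible}, $R$ is a reduced and irreducible divisor.
Let $\delta\ge1$ be the degree of the finite map $R\to\mu(R)$.

\begin{prop}\label{prop:degree}
The variety $\logdisc$ equals $\mu(R)$. It is an irreducible hypersurface, and
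\[
  \delta\cdot\deg\logdisc\,=\,2d\binom{n-1}{d}.
\]
\end{prop}

\begin{proof}
The irreducible form $J$ has positive degree in $w$, so it does not divide
$v_0\cdots v_{n+1}$. Hence $R^\circ$ is dense in $R$, and
Lemma~\ref{lem:branch} gives $\logdisc=\mu(R)$. This is an irreducible
hypersurface because $\mu$ is finite.

Let $\alpha$ and $\beta$ be the hyperplane classes of the two factors of $P$.
Then $[R]=e\alpha+d\beta$, and the hyperplane class $\eta$ of $\PP^n$ pulls
back to $\alpha+\beta$. The projection formula
$\deg(\eta^{n-1}\cdot\mu_*[R])=\deg((\mu^*\eta)^{n-1}\cdot[R])$, see
\cite[Proposition~2.5(c)]{Ful}, reads
\[
  \delta\cdot\deg\logdisc
  \,=\,\deg\bigl((\alpha+\beta)^{n-1}(e\alpha+d\beta)\bigr)
  \,=\,e\binom{n-1}{d-1}+d\binom{n-1}{d}
  \,=\,2d\binom{n-1}{d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Remark~\ref{rem:empty} covers $n=d$. For $n\ge d+1$,
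Proposition~\ref{prop:degree} shows that $\logdisc$ is the zero set of an
irreducible form $\Delta$, and that $\Delta^\delta$ has the required degree.

Now let $A$ and $b$ be real. By Proposition~\ref{prop:positive}, $\Delta$ has
no zero on $\RR^{n+1}_+$, so we may scale it to satisfy
$\Delta(1,\dots,1)=1$. Complex conjugation preserves $\logdisc$ and this
normalization, so $\Delta$ has real coefficients. Since $\RR^{n+1}_+$ is
connected, $\Delta$ and $\Delta^\delta$ are positive on it.
\end{proof}

\section{Other genericity assumptions}\label{sec:other}

We close with two complements. The first weakens double uniformity, using a
restriction argument from \cite[Section~6]{KKT}.

\begin{rem}
The variety $\logdisc$ is irreducible as soon as $\ell_0,\dots,\ell_{d+1}$
form a doubly uniform subarrangement $\cA'$. To see this, consider
$h=\det(A^\T\diag(w_i/\ell_i(x))A)$, a form of degree $d$ on $\ker A^\T$ with
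coefficients in the factorial ring $\CC[X]$. By \eqref{eq:crit} and
\eqref{eq:hess}, $\logdisc$ is the closure of the image of $\{h=0\}$ under
$(x,w)\mapsto\ell(x)\star w$. Let $h'$ be the restriction of $h$ to
$w_{d+2}=\dots=w_n=0$, and let $J'$ be the Jacobian form of $\cA'$. By the
proof of Lemma~\ref{lem:branch}, $h'$ and $J'$ have the same zeros over $X$.
They also have the same degree in $w$, and $J'$ is irreducible, so $h'$ is a
unit times $J'$. In any factorization of $h$ into two factors, one factor thus
restricts to a unit. Being homogeneous in $w$, it has degree zero and is
itself a unit. So $h$ is irreducible.
\end{rem}

The second complement shows that the proper power in Example~\ref{ex:factor}
is exceptional. We recover the degenerate critical point from the tangent
hyperplane to $\logdisc$. This is the classical biduality argument for
discriminants; for its use in the logarithmic setting with unknown
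coefficients, see \cite[Section~3]{GST}.

\begin{prop}
For general $A$ and $b$ we have $\delta=1$, and hence
$\deg\logdisc=2d\binom{n-1}{d}$.
\end{prop}

\begin{proof}
Exchanging $V$ and $W$ does not change $\delta$, so we assume $d\le e$. For
$(v,w)\in R$, let
\[
  N\,=\,(V\star w+v\star W)^\perp
   \,=\,\{y\in\CC^E: y\star v\in V,\ y\star w\in W\}.
\]
By \eqref{eq:tangent} we have $\dim N\ge2$. The space
$\{v'\in V:N\star v'\subseteq V\}$ contains $v$. Call $(v,w)$ \emph{good} if
$\dim N=2$ and this space equals $\CC v$. By semicontinuity, this is an open
condition on the triples $(V,v,w)$ with $(v,w)\in R$.

Suppose that $R$ has a good point, and let $u\in\logdisc$ be general. Every
preimage $(v,w)\in R$ of $u$ is then good and lies in $R^\circ$. By generic
smoothness, the image of $d\mu$ at $(v,w)$ contains $T_u\logdisc$, and the two
are equal because $\dim N=2$. So $u$ determines $N$, hence $v$, and hence
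$w=(u_i/v_i)_i$. Thus $\delta=1$.

As $V$ ranges over the subspaces satisfying \eqref{eq:uniform}, the divisors
$R$ form a flat family, and flat morphisms of varieties are open. It therefore
suffices to find one such $V$ with a good point. Let $t\in\RR^E$ have distinct
positive entries, and write $t^k=(t_i^k)_i$ and $\one=t^0$. By Descartes' rule
of signs, a matrix whose columns are distinct powers $t^k$ has no vanishing
minors. So
\[
  V=\langle\one,t,t^3,t^5,\dots,t^{2d-1}\rangle
\]
satisfies \eqref{eq:uniform}. Moreover, since $2d+2\le|E|$, there is a vector
$w\in\CC^E$ whose moments $m_k=\sum_i w_it_i^k$ satisfy $m_0=\dots=m_{2d}=0$
and $m_{2d+2}=1$. In particular $w\in W$.

At the point $(\one,w)$, the space $N$ is the kernel of the bilinear form
$\sum_i w_iy_iy'_i$ on $V$. This kernel contains $\one$ and $t$. The Gram
matrix of $t^3,\dots,t^{2d-1}$ is $(m_{2j+2k+2})_{1\le j,k\le d-1}$. Its
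entries are $0$ for $j+k<d$ and $1$ for $j+k=d$, so it is invertible. Hence
$N=\langle\one,t\rangle$ and $(\one,w)\in R$. Finally, multiplication by $t$
sends the odd powers in $V$ to $t^2,t^4,\dots,t^{2d}$, which are independent
modulo $V$. So $v'\in V$ and $t\star v'\in V$ force $v'\in\CC\one$, and
$(\one,w)$ is good.
\end{proof}

\end{document}
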